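\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tN}{\smash{\widetilde{\mathcal{N}}}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\Wsp}{\dot{W}^{s,p}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}

\title[Lifting by subdivision]{Lifting of fractional Sobolev mappings by subdivision of segments and triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

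\begin{document}

\begin{abstract}
Given compact Riemannian manifolds $\M$ and $\N$, with $\M$ simply-connected, and a Riemannian covering of $\N$, a theorem of Van Schaftingen states that when $0<s<1$ and $sp\ge 2$, every map in $\Wsp(\M,\N)$ has a lifting whose truncated Gagliardo energy is controlled linearly. An elementary proof is given, in which the lifting is constructed directly along subdivided segments, without approximation, compactness or embedding theorems. Short proofs of the a priori estimate for $sp>1$ and of the optimal nonlinear estimate for $sp\ge\dim\M$ are also obtained.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a covering $\pi:\tN\to\N$ and a simply-connected manifold $\M$, any continuous map $u:\M\to\N$ factors as $u=\pi\circ\tu$ with $\tu$ continuous \cite[prop.~1.33]{Hatcher}. To see this, one transports a point of a fibre along paths, and one checks that the result does not depend on the path by cutting a homotopy into small pieces. We show that this argument, performed on almost every segment and almost every triangle, also lifts fractional Sobolev mappings.

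Throughout, $\M$ and $\N$ are compact Riemannian manifolds, $\M$ may have a boundary, $m\defeq\dim\M$, and $\pi:\tN\to\N$ is a surjective Riemannian covering. The three manifolds are connected and carry their geodesic distances. For $s\in(0,1)$ and $p\in(1,\infty)$, the space $\Wsp(\M,\N)$ consists of the measurable maps $u:\M\to\N$ with finite \emph{Gagliardo energy}
\[
 E(u)\defeq\iint_{\M\times\M}\frac{d_\N(u(x),u(y))^p}{d_\M(x,y)^{m+sp}}\dif y\dif x .
\]
A \emph{lifting} of $u$ is a measurable map $\tu:\M\to\tN$ such that $\pi\circ\tu=u$ almost everywhere.

\medskip

When $\tN$ is compact, $\M$ is simply-connected and $sp\ge2$, every map in $\Wsp(\M,\N)$ has a lifting in $\Wsp(\M,\tN)$, by the works of Bethuel \& Chiron \cite{BC} and of Mironescu \& Van Schaftingen \cite{MVS}. When $\tN$ is not compact and $1\le sp<m$, such a lifting need not exist \cite{BBM,BC}. For the universal covering of the circle, Bourgain, Brezis, Mironescu and Nguyen identified $\Wsp+\dot W^{1,sp}$ as the correct space of liftings (see \cite{BMbook}). The statement that holds for all coverings is due to Van Schaftingen \cite[th.~1.2]{VS}.

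\begin{theorem}\label{thm_main}
Let $s\in(0,1)$ and $p\in(1,\infty)$. If $\M$ is simply-connected and $sp\ge2$, then there is a constant $C$ such that each $u\in\Wsp(\M,\N)$ has a lifting $\tu$ with
\begin{equation}\label{eq_main}
 \iint_{\M\times\M}\frac{d_{\tN}(\tu(x),\tu(y))^p\wedge1}{d_\M(x,y)^{m+sp}}\dif y\dif x\le C\,E(u).
\end{equation}
\end{theorem}

Since $\pi$ is nonexpansive and $\N$ is bounded, the reverse of \eqref{eq_main} holds for any lifting, so that Theorem~\ref{thm_main} characterizes the space of liftings.

The proof in \cite{VS} approximates $u$ by maps that are regular outside a singular set, using the density theorem of Brezis \& Mironescu \cite{BMdensity}. The liftings of these maps are estimated through the fractional Morrey--Sobolev embedding and the reverse oscillation inequality of \cite{MVS}. After passing to a normal covering and normalizing by deck transformations, a limit is extracted with a Rellich-type theorem and a comparison between truncated energies. The first goal of this note is a proof that needs none of these ingredients. It uses only Fubini's theorem, Fatou's lemma, linear changes of variables and elementary covering space theory.

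To describe it, we fix $\delta\defeq\inj(\N)/2$, where $\inj(\N)$ is the injectivity radius, and we call two points of $\N$, or of $\tN$, \emph{close} when their distance is less than $\delta$. For a map $f$ from a subset $V$ of $\M$ or of $\Rset^m$ into $\N$ or $\tN$, and for $\gamma>0$, we define the \emph{gap set} and the measure
\[
 G(f)\defeq\{(x,y)\in V\times V\mid f(x)\text{ and }f(y)\text{ are not close}\},
 \qquad
 \dif\mu_\gamma\defeq\frac{\dif y\dif x}{d(x,y)^{m+\gamma}},
\]
where $d$ is the distance of $\M$ or of $\Rset^m$. By Chebyshev's inequality,
\begin{equation}\label{eq_chebyshev}
 \mu_{sp}(G(u))\le\delta^{-p}E(u).
\end{equation}
As in \cite{VS}, $X(V,\tN)$ is the set of measurable maps $\tu:V\to\tN$ with $\mu_1(G(\tu))<\infty$. In view of \eqref{eq_chebyshev}, Theorem~\ref{thm_main} splits into the next two statements. The first one requires no Sobolev regularity, and the second one is \cite[th.~1.4]{VS}.

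\begin{theorem}\label{thm_existence}
If $\M$ is simply-connected, then each measurable map $u:\M\to\N$ with $\mu_2(G(u))<\infty$ has a lifting in $X(\M,\tN)$.
\end{theorem}

\begin{theorem}\label{thm_apriori}
Let $s\in(0,1)$ and $p\in(1,\infty)$. If $sp>1$, then there is a constant $C$ such that \eqref{eq_main} holds whenever $\tu\in X(\M,\tN)$ is a lifting of $u\in\Wsp(\M,\N)$.
\end{theorem}

Both rest on one count. If $\mu_\gamma(G(u))<\infty$, then a random pair of points at distance about $1/n$ lies in $G(u)$ with probability $o(n^{-\gamma})$. A segment cut into $n$ pieces has $n$ edges, so for $\gamma>1$ all of them typically avoid $G(u)$, and fibres can be transported along the segment. A triangle cut into $n^2$ pieces has at most $3n^2$ edges, so for $\gamma\ge2$ all of them typically avoid $G(u)$, and the transport around the triangle is trivial.

\medskip

The second goal is to remove the truncation when $sp\ge m$. The following estimate is due to Merlet \cite{Merlet} and Mironescu \& Molnar \cite{MM} for the circle, and to Van Schaftingen \cite[th.~1.8]{VS} in general. We deduce it from Theorem~\ref{thm_apriori} by a scaling and absorption argument, in place of the Marcinkiewicz-type argument of \cite[\S4]{VS}.

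\begin{theorem}\label{thm_nonlinear}
Let $s\in(0,1)$ and $p\in(1,\infty)$. If $sp\ge m$ and $sp>1$, then there is a constant $C$ such that, whenever $\tu\in X(\M,\tN)$ is a lifting of $u\in\Wsp(\M,\N)$,
\[
 \iint_{\M\times\M}\frac{d_{\tN}(\tu(x),\tu(y))^p}{d_\M(x,y)^{m+sp}}\dif y\dif x\le C\bigl(E(u)+E(u)^{1/s}\bigr).
\]
\end{theorem}

In these theorems $C$ depends only on $\M$, $s$, $p$ and $\inj(\N)$. The description of the linear space $\Wsp+\dot W^{1,sp}$ in \cite[th.~1.6]{VS} is not revisited here.

\medskip

Several of the ideas below have been used before. The quantities $\mu_\gamma(G(u))$ are the gap potentials of Bourgain, Brezis \& Nguyen \cite{BBN}, which Nguyen used to estimate liftings of maps into the circle \cite{Nguyen2008}. Their behaviour under halving of segments appears in \cite[prop.~5.1]{VSgap} and \cite[lem.~2.6]{VS}, where it serves to compare truncated energies; here it constructs the lifting. Reading the topology of a Sobolev map on generic low-dimensional sets goes back to White \cite{White}. The subdivision of triangles is the one in Goursat's proof of Cauchy's theorem, and the dyadic limit is in the spirit of the sewing lemma \cite{FPM}. For the description of coverings by bijections attached to edges and tested on triangles, see Dinur \& Meshulam \cite{DM}. No result of these works is used in the proofs.

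\section{Liftings on a convex domain}

In this section $\Omega\subset\Rset^m$ is a bounded convex Borel set with nonempty interior, and $D\defeq\diam\Omega$. After modification on null sets, we assume that all maps are Borel and, since $\pi$ has a Borel right inverse, that liftings satisfy $\pi\circ\tu=u$ everywhere. We prove the following local result.

\begin{proposition}\label{prop_local}
Let $\gamma>1$ and let $u:\Omega\to\N$ satisfy $\mu_\gamma(G(u))<\infty$.
\begin{enumerate}
\item[(i)] Each lifting $\tu\in X(\Omega,\tN)$ of $u$ satisfies
$\mu_\gamma(G(\tu))\le(1-2^{1-\gamma})^{-1}\mu_\gamma(G(u))$.
\item[(ii)] Two liftings of $u$ in $X(\Omega,\tN)$ that agree on a set of positive measure agree almost everywhere.
\item[(iii)] If $\gamma\ge2$, then there is a countable family of liftings of $u$ in $X(\Omega,\tN)$ whose values at $y$ exhaust the fibre $\pi^{-1}(u(y))$, for almost every $y\in\Omega$.
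\end{enumerate}
\end{proposition}

\subsection{Close points and subdivided segments}

The first tool is a standard property of Riemannian coverings.

\begin{lemma}\label{lem_close}
If $a,b\in\N$ are close and $\tilde a\in\pi^{-1}(a)$, then exactly one point of $\pi^{-1}(b)$ is close to $\tilde a$. This point, denoted by $\tau_{a,b}(\tilde a)$, is at distance $d_\N(a,b)$ from $\tilde a$ and depends continuously on $(\tilde a,b)$. If $a,b,c\in\N$ are pairwise close, then
\begin{equation}\label{eq_small_triangle}
 \tau_{b,c}\circ\tau_{a,b}=\tau_{a,c}.
\end{equation}
In particular, $\tau_{a,b}:\pi^{-1}(a)\to\pi^{-1}(b)$ is a bijection with inverse $\tau_{b,a}$.
\end{lemma}

\begin{proof}
A loop of length less than $4\delta=2\inj(\N)$ stays in an open ball of radius $\inj(\N)$, which is simply-connected, and so its lifts are closed. Distinct points of a fibre are therefore at distance at least $4\delta$. This gives the uniqueness. The point $\tau_{a,b}(\tilde a)$ is obtained as the endpoint of the lift from $\tilde a$ of the minimizing geodesic from $a$ to $b$. It depends continuously on $(\tilde a,b)$, and its distance to $\tilde a$ is $d_\N(a,b)$ because $\pi$ is nonexpansive. Finally, the two sides of \eqref{eq_small_triangle} send $\tilde a$ to points of $\pi^{-1}(c)$ less than $3\delta$ apart, hence to the same point.
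\end{proof}

The second tool is a change of variables. For $F:\Omega\times\Omega\to[0,\infty]$ and an integer $n\ge1$, we set
\[
 S_nF(x,y)\defeq\sum_{j=0}^{n-1}F(x_j,x_{j+1}),\qquad\text{where }x_j\defeq x+\tfrac jn(y-x),
\]
and $\Delta_n\defeq\{(x,y)\in\Omega\times\Omega\mid 0<\abs{y-x}\le D/n\}$. The sets $\Delta_n$ decrease to the empty set.

\begin{lemma}\label{lem_subdivision}
For every $\gamma>0$ and every Borel function $F:\Omega\times\Omega\to[0,\infty]$,
\[
 \int_{\Omega\times\Omega}S_nF\dif\mu_\gamma\le n^{1-\gamma}\int_{\Delta_n}F\dif\mu_\gamma .
\]
\end{lemma}

\begin{proof}
The linear map $(x,y)\mapsto(x_j,x_{j+1})$ has Jacobian $n^{-m}$, divides $\abs{y-x}$ by $n$ and sends $\Delta_1$ into $\Delta_n$. Each of the $n$ terms thus contributes at most $n^{-\gamma}\int_{\Delta_n}F\dif\mu_\gamma$.
\end{proof}

\subsection{Transport along segments}

Let $u$ be as in Proposition~\ref{prop_local}. A finite sequence $x_0,\dotsc,x_n$ in $\Omega$ is a \emph{chain} when $u(x_j)$ and $u(x_{j+1})$ are close for each $j$. The \emph{transport} along this chain is the bijection
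\[
 \tau_{u(x_{n-1}),u(x_n)}\circ\dotsb\circ\tau_{u(x_0),u(x_1)}:\pi^{-1}(u(x_0))\to\pi^{-1}(u(x_n)).
\]
The subdivision of the segment $[x,y]$ into $2^k$ equal parts is a chain exactly when $S_{2^k}\one_{G(u)}(x,y)=0$, and we then write $T^k_{x,y}$ for its transport. If $T^k_{x,y}$ and $T^{k+1}_{x,y}$ are both defined, then they are equal, by \eqref{eq_small_triangle} applied to the endpoints and the midpoint of each of the $2^k$ parts.

By Lemma~\ref{lem_subdivision}, the function $R\defeq\sum_{k\ge0}S_{2^k}\one_{G(u)}$ satisfies
\begin{equation}\label{eq_R}
 \int_{\Omega\times\Omega}R\dif\mu_\gamma\le\frac{\mu_\gamma(G(u))}{1-2^{1-\gamma}}<\infty .
\end{equation}
For almost every $(x,y)$, $R(x,y)$ is thus a finite sum of nonnegative integers, so that $T^k_{x,y}$ is defined and independent of $k$ for $k$ large. We denote this bijection by $T_{x,y}$.

\begin{lemma}\label{lem_parallel}
A lifting $\tu$ of $u$ belongs to $X(\Omega,\tN)$ if and only if
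\begin{equation}\label{eq_parallel}
 \tu(y)=T_{x,y}(\tu(x))\qquad\text{for almost every }(x,y)\in\Omega\times\Omega .
\end{equation}
In that case $\one_{G(\tu)}\le R$ almost everywhere.
\end{lemma}

\begin{proof}
Assume \eqref{eq_parallel}. Where $R(x,y)=0$, we have $T_{x,y}=T^0_{x,y}=\tau_{u(x),u(y)}$, and so $\tu(x)$ and $\tu(y)$ are close. Hence $\one_{G(\tu)}\le R$ almost everywhere. Since $\mu_1\le D^{\gamma-1}\mu_\gamma$, it follows from \eqref{eq_R} that $\tu\in X(\Omega,\tN)$.

Conversely, if $\mu_1(G(\tu))<\infty$, then by Lemma~\ref{lem_subdivision},
\[
 \int_{\Omega\times\Omega}S_{2^k}\one_{G(\tu)}\dif\mu_1\le\mu_1(G(\tu)\cap\Delta_{2^k})\xrightarrow[k\to\infty]{}0 .
\]
By Fatou's lemma, for almost every $(x,y)$ the integer $S_{2^k}\one_{G(\tu)}(x,y)$ vanishes for infinitely many $k$. For such a $k$, the values of $\tu$ at consecutive points of the subdivision are close. The subdivision is then a chain, and $\tu(y)=T^k_{x,y}(\tu(x))$ by the definition of $\tau$. Taking $k$ large gives \eqref{eq_parallel}.
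\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_local} (i) and (ii)]
Assertion (i) follows from Lemma~\ref{lem_parallel} and \eqref{eq_R}. For (ii), let $A$ be the set where the two liftings agree. Both satisfy \eqref{eq_parallel}, so $A\times(\Omega\setminus A)$ is a null set.
\end{proof}

\subsection{Transport around triangles}

The condition $\gamma\ge2$ is needed only for the next lemma.

\begin{lemma}\label{lem_triangle}
If $\gamma\ge2$, then $T_{y,z}\circ T_{x,y}=T_{x,z}$ for almost every $(x,y,z)\in\Omega^3$.
\end{lemma}

\begin{proof}
For $n=2^k$, we cut the triangle $xyz$ into $n^2$ small triangles, with vertices
\[
 q_{i,j}\defeq x+\tfrac in(y-x)+\tfrac jn(z-x),\qquad i,j\ge0,\quad i+j\le n .
\]
(The triangle may be degenerate; only the indices matter.) This grid has at most $3n^2$ edges. Let $Z_k$ be the set of those $(x,y,z)\in\Omega^3$ for which the pair of endpoints of some edge lies in $G(u)$.

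Up to a permutation of $x,y,z$, each edge has the form $(q_{i,j},q_{i+1,j})$. The linear map $(x,y,z)\mapsto(q_{i,j},q_{i+1,j},z-x)$ has Jacobian $n^{-m}$, and it sends the triples for which this edge lies in $G(u)$ into $(G(u)\cap\Delta_n)\times\bar B_D$, where $\bar B_D\subset\Rset^m$ is the closed ball of radius $D$ centred at $0$. With $\abs{\,\cdot\,}$ denoting Lebesgue measure, we get
\[
 \abs{Z_k}\le3n^{2+m}\,\abs{\bar B_D}\,\abs{G(u)\cap\Delta_n}
 \le3D^{m+2}\,\abs{\bar B_D}\,\mu_2(G(u)\cap\Delta_n).
\]
The right-hand side tends to $0$ as $k\to\infty$, since $\mu_2(G(u))\le D^{\gamma-2}\mu_\gamma(G(u))<\infty$. By Fatou's lemma, almost every triple lies outside $Z_k$ for infinitely many $k$.

If $(x,y,z)\notin Z_k$, then every path in the grid is a chain. The boundary path from $x$ to $z$ through $y$ can be turned into the straight path from $x$ to $z$ by crossing the small triangles one at a time. Each move replaces two sides of a small triangle by the third, or conversely, and by \eqref{eq_small_triangle} it leaves the transport unchanged. Hence $T^k_{y,z}\circ T^k_{x,y}=T^k_{x,z}$, and we conclude by taking $k$ large.
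\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_local} (iii)]
By Lemma~\ref{lem_triangle} and Fubini's theorem, we can fix $x\in\Omega$ such that $T_{y,z}\circ T_{x,y}=T_{x,z}$ for almost every $(y,z)$, all three maps being defined. For $\tilde a$ in the countable set $\pi^{-1}(u(x))$, we put
\[
 \tu_{\tilde a}(y)\defeq T_{x,y}(\tilde a).
\]
This is a lifting of $u$; it is measurable as the almost everywhere limit of the Borel maps $y\mapsto T^k_{x,y}(\tilde a)$. By the choice of $x$ it satisfies \eqref{eq_parallel}, and so it belongs to $X(\Omega,\tN)$ by Lemma~\ref{lem_parallel}. The values $\tu_{\tilde a}(y)$ exhaust $\pi^{-1}(u(y))$ because $T_{x,y}$ is a bijection.
\end{proof}

\section{Liftings on a compact manifold}

We call \emph{cell} an open subset of $\M$ that is mapped onto a ball, or onto a half-ball, by a bi-Lipschitz chart. Every point has arbitrarily small neighbourhoods that are cells. Such a chart changes the measures $\mu_\gamma$ by bounded factors, so Proposition~\ref{prop_local} holds on every cell, with a constant in (i) that depends on the cell. We fix cells $U_1,\dotsc,U_\ell$ covering $\M$. By Lebesgue's number lemma,
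\begin{equation}\label{eq_far}
 d_\M\text{ has a positive lower bound outside }\textstyle\bigcup_{i=1}^\ell U_i\times U_i .
\end{equation}

\subsection{The a priori estimate}

Local estimates are assembled by a chaining argument, as in \cite[\S3.4]{MVS}.

\begin{lemma}\label{lem_patch}
Let $\gamma>0$ and $p\ge1$. There is a constant $C$ such that every Borel pseudometric $\rho$ on $\M$ satisfies
\[
 \int_{\M\times\M}\rho^p\dif\mu_\gamma\le C\sum_{i=1}^\ell\int_{U_i\times U_i}\rho^p\dif\mu_\gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{eq_far} and the boundedness of $\M$, it suffices to bound each $\iint_{U_i\times U_j}\rho^p\dif y\dif x$ by a multiple of $\sum_{h}\iint_{U_h\times U_h}\rho^p\dif y\dif x$. Since $\M$ is connected, there are indices $i=i_0,\dotsc,i_k=j$, with $k\ge1$, such that the open sets $W_h\defeq U_{i_{h-1}}\cap U_{i_h}$ are nonempty. We average the inequality
\[
 \rho(x,y)^p\le(k+1)^{p-1}\bigl(\rho(x,w_1)^p+\rho(w_1,w_2)^p+\dotsb+\rho(w_k,y)^p\bigr)
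\]
over $x\in U_i$, $w_h\in W_h$ and $y\in U_j$. Each term on the right involves two points of a common cell, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_apriori}]
By Lemma~\ref{lem_close}, $\pi$ preserves the distance between close points. Therefore
\[
 d_{\tN}(\tu(x),\tu(y))^p\wedge1\le d_\N(u(x),u(y))^p+\one_{G(\tu)}(x,y).
\]
By Proposition~\ref{prop_local} (i) with $\gamma=sp$ and by \eqref{eq_chebyshev}, the integral of the right-hand side over $U_i\times U_i$ with respect to $\mu_{sp}$ is at most a constant times $E(u)$. We conclude by Lemma~\ref{lem_patch} with $\rho(x,y)=d_{\tN}(\tu(x),\tu(y))\wedge1$.
\end{proof}

\subsection{Gluing the local liftings}

The local liftings are glued by the classical monodromy argument.

\begin{proof}[Proof of Theorem~\ref{thm_existence}]
For a cell $U$, let $L(U)$ be the set of liftings of $u|_U$ in $X(U,\tN)$, up to equality almost everywhere. We apply Proposition~\ref{prop_local} with $\gamma=2$. By (iii), $L(U)$ is nonempty.

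We claim that if $V\subseteq U$ are cells, then the restriction $L(U)\to L(V)$ is a bijection. It is injective by (ii) on $U$. Next, any $v\in L(V)$ agrees on a set of positive measure with some member of the countable family given by (iii) on $U$. By (ii) on $V$, $v$ is the restriction of that member, and the claim is proved.

Let $\widehat\M$ be the set of germs, at points of $\M$, of elements of the sets $L(U)$; two maps have the same germ at $x$ when they agree almost everywhere near $x$. For $v\in L(U)$, let $\widehat U_v$ be the set of germs of $v$ at the points of $U$. These sets form a basis of a topology on $\widehat\M$, for which the projection $\widehat\M\to\M$ maps each $\widehat U_v$ homeomorphically onto $U$. By the claim, every germ at a point of $U$ is the germ of exactly one $v\in L(U)$. The preimage of $U$ is thus the disjoint union of the sets $\widehat U_v$, and $\widehat\M\to\M$ is a surjective covering.

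Since $\M$ is simply-connected, this covering has a continuous section \cite[prop.~1.33]{Hatcher}. Over the connected set $U_i$, the section is given by a single $v_i\in L(U_i)$. The maps $v_i$ and $v_j$ have the same germ at each point of $U_i\cap U_j$, and so they agree almost everywhere on this set. Together they define a lifting $\tu$ of $u$ that belongs to each $X(U_i,\tN)$, and hence to $X(\M,\tN)$ by \eqref{eq_far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $sp\ge2$ and $\M$ is bounded, \eqref{eq_chebyshev} implies that $\mu_2(G(u))<\infty$. Theorem~\ref{thm_existence} provides a lifting in $X(\M,\tN)$, which satisfies \eqref{eq_main} by Theorem~\ref{thm_apriori}.
\end{proof}

\section{Removing the truncation when \texorpdfstring{$sp\ge m$}{sp >= m}}

This section is not needed for Theorem~\ref{thm_main}. We derive Theorem~\ref{thm_nonlinear} from an inequality in which no covering appears. The set $\Omega$ and its diameter $D$ are as above, and integrals with respect to $\mu_\gamma$ are over $\Omega\times\Omega$.

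\begin{proposition}\label{prop_untruncated}
If $1<\gamma<p$ and $\gamma\ge m$, then there is a constant $C$ such that every Borel pseudometric $\rho$ on $\Omega$ satisfies
\[
 \int\rho^p\dif\mu_\gamma\le C\bigl(I+I^{p/\gamma}\bigr),\qquad\text{where }I\defeq\int(\rho\wedge1)^p\dif\mu_\gamma .
\]
\end{proposition}

Step 1 below is a special case of \cite[prop.~1.5]{VS}, and the function $\Psi$ is borrowed from \cite[\S3.1]{VS}. Step 3 is related to Nguyen's control of mean oscillations by gap potentials \cite{Nguyen2011} and to the interpolation inequalities with bounded mean oscillation of \cite[lem.~15.7]{BMbook} and \cite{VSbmo}.

\begin{proof}
We may assume that $I<\infty$. Replacing $\rho$ by $\rho\wedge K$ with $K\ge1$ does not change $I$, so by monotone convergence we may also assume that $\rho$ is bounded. Then $\int\rho^p\dif\mu_\gamma<\infty$, which justifies the two absorptions below. Define $\Psi(t)\defeq t^p$ for $0\le t\le1$ and $\Psi(t)\defeq pt-(p-1)$ for $t\ge1$. This function is convex and increasing, and for all $t\ge0$,
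\[
 (t\wedge1)^p\le\Psi(t)\le t^p,\qquad pt-(p-1)\le\Psi(t),\qquad t\le1+\Psi(t).
\]

\emph{Step 1: from truncation to linear growth.} We have
\[
 \Psi(\rho)\le S_2(\Psi(\rho))+p\,(\rho\wedge1)^p .
\]
This is clear where $\rho\le1$. Where $\rho>1$, the triangle inequality gives $\Psi(\rho)\le p\,S_2\rho-(p-1)\le S_2(\Psi(\rho))+(p-1)$. By Lemma~\ref{lem_subdivision}, $J\defeq\int\Psi(\rho)\dif\mu_\gamma$ satisfies $J\le2^{1-\gamma}J+pI$, and thus
\begin{equation}\label{eq_J}
 J\le p\,(1-2^{1-\gamma})^{-1}I .
\end{equation}

\emph{Step 2: scaling.} Let $n\defeq\lfloor J^{1/\gamma}\rfloor+1$ and $\sigma\defeq\rho/n$. By the triangle inequality and by convexity, $\Psi(\sigma)\le\frac1nS_n(\Psi(\rho))$. Lemma~\ref{lem_subdivision} yields
\begin{equation}\label{eq_scaled}
 \int\Psi(\sigma)\dif\mu_\gamma\le n^{-\gamma}J\le1 .
\end{equation}

\emph{Step 3: absorption.} Let $\theta\in(0,1)$, to be chosen later. Given distinct $x,y\in\Omega$, set $r\defeq\abs{y-x}$, and let $A_x$ and $A_y$ be the intersections of $\Omega$ with the closed balls of radius $\theta r$ centred at $x$ and at $y$. By convexity, $A_x\supseteq x+\frac{\theta r}{D}(\Omega-x)$, and likewise for $A_y$. Both sets thus have measure at least $\kappa(\theta r)^m$, with $\kappa\defeq\abs\Omega/D^m$. Since $\abs{y'-x'}\le3r$ on $A_x\times A_y$, we obtain from $\sigma\le1+\Psi(\sigma)$, from \eqref{eq_scaled} and from $\gamma\ge m$ that
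\[
 \fint_{A_x}\fint_{A_y}\sigma(x',y')\dif y'\dif x'\le1+\frac{(3r)^{m+\gamma}}{\kappa^2(\theta r)^{2m}}
 \le\Lambda\defeq1+\frac{3^{m+\gamma}D^{\gamma-m}}{\kappa^2\theta^{2m}} .
\]
Set $H(x,y)\defeq\fint_{A_x}\sigma(x,x')^p\dif x'$. The triangle inequality and Jensen's inequality give $\sigma(x,y)\le\Lambda+H(x,y)^{1/p}+H(y,x)^{1/p}$. Distinguishing the cases $\sigma(x,y)\le2\Lambda$ and $\sigma(x,y)>2\Lambda$, we infer that
\begin{equation}\label{eq_pointwise}
 \sigma(x,y)^p\le(2\Lambda)^p\,\Psi(\sigma(x,y))+4^p\bigl(H(x,y)+H(y,x)\bigr).
\end{equation}
By Fubini's theorem,
\[
 \int H\dif\mu_\gamma
 \le\iint_{\Omega\times\Omega}\sigma(x,x')^p\int_{\abs{y-x}\ge\abs{x'-x}/\theta}\frac{\dif y}{\kappa\theta^m\abs{y-x}^{2m+\gamma}}\dif x'\dif x
 =C_1\theta^\gamma\int\sigma^p\dif\mu_\gamma ,
\]
where $C_1$ depends only on $m$, $\gamma$ and $\kappa$. We fix $\theta$ so that $4^{p+1}C_1\theta^\gamma\le1$. Integrating \eqref{eq_pointwise}, absorbing the terms in $H$ and using \eqref{eq_scaled}, we get $\int\sigma^p\dif\mu_\gamma\le2(2\Lambda)^pn^{-\gamma}J$. Hence
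\[
 \int\rho^p\dif\mu_\gamma\le2(2\Lambda)^pn^{p-\gamma}J\le2(2\Lambda)^p\bigl(1+J^{1/\gamma}\bigr)^{p-\gamma}J,
\]
and the conclusion follows from \eqref{eq_J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nonlinear}]
On each cell $U_i$, we apply Proposition~\ref{prop_untruncated} with $\gamma=sp$ and $\rho(x,y)=d_{\tN}(\tu(x),\tu(y))$. Here $p/\gamma=1/s$, and $I$ is at most a constant times $E(u)$ by Theorem~\ref{thm_apriori}. Lemma~\ref{lem_patch} then gives the estimate on $\M$.
\end{proof}

\end{document}
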